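\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,parskip}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\I}{\mathcal I}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\varepsilon}

\title{$L^q$-spectra of planar non-conformal measures\\ without an invariant strong foliation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the $L^q$-spectrum of Bernoulli measures for strongly separated, dominated, nonlinear iterated function systems in the plane, with no triangularity assumption. For every weakly irreducible $C^{1+\alpha}$ system an explicit pressure formula holds on $[0,q_0]$ for some $q_0>1$, although it can fail for large $q$. If the strong stable leaves of different pasts have finite order of contact, the formula holds for all $q\geq0$ and all probability vectors. This condition is open and dense among $C^\infty$ systems.
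\end{abstract}

\section{Introduction}

The expected dimension of a non-conformal attractor is the zero of a subadditive pressure, as proposed for nonlinear maps by Falconer \cite{Fal94}. B\'ar\'any, Hochman and Rapaport \cite{BHR} confirmed this for separated irreducible self-affine sets in the plane. Feng and Simon \cite{FS} obtained it for almost all parameters in certain nonlinear families. Recently Li, Pan, Tong and Xu \cite{LPTX} proved it for every strongly separated, dominated, weakly irreducible planar $C^{1+\alpha}$ system, and also found the dimensions of the Bernoulli measures.

Much less is known about $L^q$-spectra. Falconer \cite{Fal99} and Barral and Feng \cite{BF} treated almost all translations of affine systems in certain ranges of $q$. Particular classes of self-affine measures were studied in \cite{FW,Fra,FK,BKK}. For nonlinear maps, Falconer, Fraser and Lee \cite{FFL} found the spectrum when the Jacobians are lower triangular. Their formula involves the spectrum $\beta(q)$ of the projection along the invariant vertical foliation, which is left undetermined. For $q>1$ a dimension formula for Bernoulli measures is not enough, because moments are sensitive to sets of exponentially small mass. On the line this gap is the one between the theorems of Hochman \cite{Hoc} and Shmerkin \cite{Shm}.

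Here we treat systems that are not triangular, so that the strong stable foliation depends on the symbolic past. We show that all the resulting nonlinear projections have the same, explicit, spectrum $\beta(q)$, and we deduce the spectrum of the measure.

We use the maximum norm on $\R^2$ and logarithms to base $2$. Let $\cC=\{(v_1,v_2):|v_2|\leq|v_1|\}$ and $\I=\{1,\dots,N\}$, where $N\geq2$.

\begin{defn}[Dominated system]\label{ifs}
Let $U\subset\R^2$ be bounded, open and convex. A \emph{dominated system} is a family $\{S_i\}_{i\in\I}$ of $C^{1+\alpha}$ diffeomorphisms, defined near $\overline U$, such that the sets $S_i(\overline U)$ are pairwise disjoint subsets of $U$ and, for all $z\in\overline U$,
\[
\|D_zS_i\|<1,\qquad D_zS_i(\cC\setminus\{0\})\subset\operatorname{int}\cC .
\]
We write $K$ for its attractor. Given a probability vector $(p_i)$ with positive entries, the \emph{Bernoulli measure} $\mu$ is the probability measure satisfying $\mu=\sum_ip_i\,S_i\mu$.
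\end{defn}

\begin{defn}[$L^q$-spectrum]
For $q\geq0$ and a compactly supported probability measure $\nu$, let $\D^q_\delta(\nu)=\sum_Q\nu(Q)^q$, summed over the half-open $\delta$-mesh cubes of positive mass. The \emph{$L^q$-spectrum} of $\nu$ is
\[
\tau_\nu(q)=\lim_{\delta\to0}\frac{\log\D_\delta^q(\nu)}{-\log\delta},
\]
provided the limit exists.
\end{defn}

For a word $w=w_1\cdots w_n$ put $S_w=S_{w_1}\circ\dots\circ S_{w_n}$ and $p(w)=p_{w_1}\cdots p_{w_n}$. A \emph{past} is a left-infinite sequence $a=\cdots a_{-2}a_{-1}$. The first coordinate of $S_{a_{-n}\cdots a_{-1}}$, once normalised, converges to a $C^1$ function $\pi_a$ (Lemma \ref{proj}). The level curves of $\pi_a$ are the strong stable \emph{leaves} of $a$. They are locally graphs $x=\varphi(y)$.

\begin{defn}[Irreducibility and transversality]\label{trans}
A dominated system is \emph{weakly irreducible} if there are two pasts whose leaves through some point of $K$ have different tangents. It is \emph{transversal} if it is $C^\infty$ and, for every $z\in K$ and all pasts $a,b$ with $a_{-1}\neq b_{-1}$, the leaves of $a$ and $b$ through $z$ have finite order of contact at $z$.
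\end{defn}

Weak irreducibility is the hypothesis of \cite{LPTX}. The full statement of our result is Theorem \ref{main}; in outline it reads as follows.

\begin{thm}\label{outline}
There is an explicit function $\gamma$, depending only on $(p_i)$ and the singular values of the Jacobians, such that $\tau_\mu(q)=\gamma(q)$
\begin{itemize}
\item for $0\leq q\leq q_0$, with some $q_0>1$, if the system is weakly irreducible;
\item for all $q\geq0$ if the system is transversal.
\end{itemize}
The transversal systems are open and dense among $C^\infty$ dominated systems.
\end{thm}

For $q>1$, $\gamma(q)/(1-q)$ is the generalised dimension predicted by Falconer's formula \cite{Fal99}. We do not treat overlapping or non-dominated systems.

The proof expresses moments through entropies of invariant measures, over whose mixing properties we have no control. The main step is therefore a projection theorem for arbitrary ergodic measures (Proposition \ref{ergodic}). This reverses the direction of Jordan and Rapaport \cite{JR}, who deduced a theorem on ergodic measures from Shmerkin's. We use Hochman's inverse theorem, and the scheme of playing hidden entropy against entropy growth comes from \cite{Hoc,BHR}. Our fibre entropy is modelled on Feng and Hu \cite{FH}, and Lemma \ref{limit} is in the spirit of Furstenberg \cite{Fur}. Separation conditions on families of functions indexed by the past were used by Ren and Shen \cite{RS} and by B\'ar\'any, Kolossv\'ary and Troscheit \cite{BKT}, who also showed that their condition is open and dense.

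Section 2 gives examples, and Section 3 defines $\gamma$. Section 4 proves the projection theorem, Section 5 computes the spectrum, and Section 6 shows that transversality is generic.

\section{Two examples}

Let $U=(0,1)^2$ and $(e_1,e_2,e_3)=(1/10,2/5,7/10)$. Consider first
\[
S_i(x,y)=\Big(\frac x2+c_iy^2+d_i,\ \frac y5+e_i\Big),\qquad (c_1,c_2,c_3)=\Big(-\frac1{10},0,\frac1{10}\Big),
\]
with arbitrary $d_i\in(1/10,2/5)$. This is a dominated system. Here $\pi_a(x,y)=x+A_ay^2+B_ay+\mathrm{const}$, where $A_{ai}=2c_i+2A_a/25$. Hence $|A_a|\leq5/23$, and $|A_{ai}-A_{bj}|\geq1/5-4/115>0$ for $i\neq j$. So the system is transversal for every choice of the $d_i$.

Take $(p_i)=(3/5,1/5,1/5)$ and put $L(q)=\log\sum_ip_i^q$. Theorem \ref{main} gives
\[
\tau_\mu(q)=\begin{cases}1-q+\dfrac{L(q)+q-1}{\log5},&0\leq q\leq q_1,\\[6pt] L(q),&q\geq q_1,\end{cases}
\]
where $q_1\in(3,4)$ solves $L(q)=1-q$. The spectrum has a phase transition at $q_1$.

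The second example shows that weak irreducibility does not suffice for large $q$. Let
\[
S_i(x,y)=\Big(\frac{x+1}3+c_iy,\ \frac y5+e_i\Big),\qquad (c_1,c_2,c_3)=\Big(0,0,\frac1{10}\Big),
\]
with $(p_i)=(9/20,9/20,1/10)$. The pasts $\cdots111$ and $\cdots333$ have non-parallel leaves. The maps $S_1$ and $S_2$ preserve the line $x=1/2$. So the sets $S_{1^nv}(K)$ with $v\in\{1,2\}^{\lceil n/2\rceil}$ all lie in one set of diameter $O(5^{-n})$, and their total mass is $(9/20)^n(9/10)^{\lceil n/2\rceil}$. The lower $L^q$-spectrum is therefore at least $-0.53q$. However, $\gamma(q)=L(q)/\log3\leq1-0.72q$ for $q\geq1$, with $L$ formed from the new weights. Thus the formula fails for $q\geq6$.

\section{Projections, singular values and pressure}

We write $x\lesssim y$ if $x\leq Cy$ for a constant $C$, and $x\asymp y$ if also $y\lesssim x$. Unless indicated otherwise, constants depend only on the system, on $(p_i)$ and on $q$. The symbol $\theta$ denotes a constant in $(0,1)$, which we enlarge finitely many times. Fix $o\in U$, and let $\alpha_1(w)\geq\alpha_2(w)$ be the singular values of $D_oS_w$.

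The covectors $(1,s)$ with $|s|\leq1$ do not vanish on $\operatorname{int}\cC$. Domination therefore allows us to write
\[
(1,s)D_zS_i=G_i(z,s)\,\big(1,\Gamma_i(z,s)\big)\qquad(|s|\leq1),
\]
where $G_i\neq0$ and $\sup|\Gamma_i|<1$.

\begin{lem}\label{proj}
There are $C^1$ functions $\pi_a:\overline U\to\R$, indexed by the pasts, with the following properties.

(1) $d\pi_a=\partial_x\pi_a\cdot(1,s_a)$, where $\partial_x\pi_a\asymp1$ and $\sup_{a,z}|s_a(z)|<1$. If $a$ and $b$ end in the same $n$ letters then $\|\pi_a-\pi_b\|_{C^1}\lesssim\theta^n$.

(2) For every word $w$ there are numbers $T_w(a)$ and $\Lambda_w(a)$ such that
\begin{equation}\label{cocycle}
\pi_a\circ S_w=T_w(a)+\Lambda_w(a)\,\pi_{aw},\qquad|\Lambda_w(a)|\asymp\alpha_1(w).
\end{equation}

(3) The singular values of $D_zS_w$ are comparable to $\alpha_1(w)$ and $\alpha_2(w)$ for all $z\in\overline U$. Also $\alpha_j(uv)\asymp\alpha_j(u)\alpha_j(v)$ for $j=1,2$.

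(4) If the system is $C^\infty$, then the $s_a$ are bounded in each $C^k$, locally uniformly as the system varies in $C^{k+1}$. They depend continuously, in $C^\infty$, on $a$ and on the system.
\end{lem}

\begin{proof}
Write $d(x\circ S_w)=g_w\cdot(1,s_w)$. Then
\begin{equation}\label{recur}
s_{wi}(z)=\Gamma_i(z,s_w(S_iz)),\qquad g_{wi}(z)=g_w(S_iz)\,G_i(z,s_w(S_iz)).
\end{equation}
Each $\Gamma_i(z,\cdot)$ is a M\"obius map of $[-1,1]$ into a fixed compact subinterval of $(-1,1)$. It is therefore a uniform contraction in the coordinate $\operatorname{artanh}s$. It follows that the $s_w$ are uniformly $\alpha$-H\"older and that $|s_{vw}-s_w|\lesssim\theta^{|w|}$.

By \eqref{recur}, $\log(g_w(z)/g_w(o))$ is a sum of $n=|w|$ terms, of which the $j$th from the right is $O(\theta^j)$. Replacing $w$ by $vw$ changes that term by $O(\theta^{n-j})$, and adds terms totalling $O(\theta^n)$. So the sum is bounded, and it changes by $O(\theta^{n/2})$. Consequently
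\[
\pi_a=\lim_{n\to\infty}\frac{x\circ S_w-x(S_wo)}{g_w(o)},\qquad w=a_{-n}\cdots a_{-1},
\]
exists in $C^1$. It satisfies (1), and the identity in \eqref{cocycle} holds with $T_w(a)=\pi_a(S_wo)$ and $\Lambda_w(a)=\partial_x(\pi_a\circ S_w)(o)$.

The cone condition and $|s_w|\leq1$ show that every entry of $D_zS_w$ is at most $3|g_w(z)|$ in modulus. Hence its larger singular value is comparable to $|g_w(z)|\asymp|g_w(o)|$. Since $D_oS_w(1,0)^T\in\cC$, part (1) gives $|\Lambda_w(a)|\asymp|g_w(o)|$. This proves (2). The determinant has bounded distortion because $\log|\det DS_i|$ is H\"older. Part (3) now follows from $\Lambda_{uv}(a)=\Lambda_u(a)\Lambda_v(au)$.

For (4), differentiate \eqref{recur} $k$ times in the coordinate $\operatorname{artanh}s$. The derivative of order $k$ is multiplied by a factor of at most $\theta$, and the remaining terms involve lower derivatives of $s_w$. Induction on $k$ gives the bounds. Continuity holds in $C^0$ by contraction, and then in $C^k$ by interpolation.
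\end{proof}

Let $\sigma$ be the shift on $\Omega=\I^{\mathbb Z}$. For an invariant probability measure $m$, let $h(m)$ be its entropy and put
\[
\chi(m)=-\lim_{n\to\infty}\frac1n\int\log\alpha_1(\omega_0\cdots\omega_{n-1})\,dm,\qquad R(m)=-h(m)-\int\log p_{\omega_0}\,dm.
\]
Thus $\chi(m)\asymp1$ is the weaker Lyapunov exponent, and $R(m)\geq0$ is the entropy of $m$ relative to the product measure with weights $(p_i)$. For $q\geq0$ define
\begin{equation}\label{beta}
\beta(q)=\sup_m\frac{(1-q)\min\{h(m),\chi(m)\}-qR(m)}{\chi(m)},
\end{equation}
where $m$ ranges over all invariant probability measures. Following \cite{Fra,FFL}, we use the modified singular value function
\[
\psi^{s,q}(w)=p(w)^q\,\alpha_1(w)^{\beta(q)}\,\alpha_2(w)^{s-\beta(q)}.
\]
By Lemma \ref{proj}, $\log\psi^{s,q}$ is within a bounded distance of the Birkhoff sums of a H\"older function on $\Omega$. Its pressure $\lim_n\frac1n\log\sum_{|w|=n}\psi^{s,q}(w)$ is continuous and strictly decreasing in $s$, with a unique zero $s=\gamma(q)$. The associated Gibbs measure \cite{Bow} shows that
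\begin{equation}\label{gibbs}
\sum_{w\in W}\psi^{\gamma(q),q}(w)\asymp1
\end{equation}
for every finite set $W$ of words whose cylinders partition $\I^{\mathbb N}$.

\begin{thm}\label{main}
Let $\mu$ be a Bernoulli measure of a dominated system.

(1) If the system is weakly irreducible, there is $q_0>1$ such that, for $0\leq q\leq q_0$,
\begin{equation}\label{formula}
\tau_\mu(q)=\gamma(q)\qquad\text{and}\qquad\tau_{\pi_a\mu}(q)=\beta(q)\ \text{ for every past }a.
\end{equation}
The limit defining $\tau_{\pi_a\mu}(q)$ is uniform in $a$.

(2) If the system is transversal, the same conclusions hold for all $q\geq0$.

(3) For fixed $U$ and $N$, the transversal systems form an open and dense subset of the $C^\infty$ dominated systems.
\end{thm}

Let $\zeta(q)$ be the value of $s$ for which $p(w)^q\alpha_1(w)^s$ has zero pressure.

\begin{cor}\label{closed}
Suppose that $q\geq1$ and that part (1) or (2) of Theorem \ref{main} applies at $q$. Then $\beta(q)=\max\{1-q,\zeta(q)\}$. If $\zeta(q)\geq1-q$ then $\tau_\mu(q)=\zeta(q)$. Otherwise $\tau_\mu(q)$ is the value of $s$ for which $p(w)^q\alpha_1(w)^{1-q}\alpha_2(w)^{s-1+q}$ has zero pressure.
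\end{cor}

\begin{proof}
For $q\geq1$ the ratio in \eqref{beta} is the larger of $1-q-qR/\chi$ and $(h+q\int\log p_{\omega_0})/\chi$. The suprema of these are $1-q$ and, by the variational principle, $\zeta(q)$. Now use the definition of $\gamma$.
\end{proof}

At $q=0$ the theorem recovers, in our setting, the box dimension formula of \cite{LPTX}.

\section{Entropy of the projections}

For $\omega\in\Omega$ let $\omega^-=\cdots\omega_{-2}\omega_{-1}$, and put
\[
X(\omega)=\lim_{n\to\infty}S_{\omega_0\cdots\omega_n}(o),\qquad\xi(\omega)=\pi_{\omega^-}(X(\omega)).
\]
Write $T_j$ and $\Lambda_j$ for the coefficients in \eqref{cocycle} with $a=\omega^-$ and $w=\omega_0\cdots\omega_{j-1}$. Then
\begin{equation}\label{xi}
\xi=T_j+\Lambda_j\,\xi\circ\sigma^j,\qquad\Lambda_j=\prod_{i<j}\Lambda_1\circ\sigma^i,\qquad\chi(m)=-\int\log|\Lambda_1|\,dm.
\end{equation}
The coordinates of $\omega$ in $[-n,n]$ determine $\xi$ and $\log|\Lambda_1|$ up to $O(\theta^n)$. The sign of $\Lambda_1$ depends only on $\omega_0$.

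Define the \emph{fibre entropy}
\[
F(m)=H_m(\omega_0\mid\omega^-,\xi).
\]
It satisfies $0\leq F(m)\leq h(m)$. It is the average of its values on the ergodic components of $m$, because $\omega^-$ determines the component almost surely.

For a real random variable $Z$ with law $\nu$, write $Z[t]=\lfloor2^tZ\rfloor$ and $H(\nu;t)=H(Z[t])$. We use the following standard facts about measures on a fixed bounded interval. Translating $Z$, multiplying it by a factor of modulus $\asymp1$, or perturbing it by $O(2^{-t})$ changes $H(\nu;t)$ by $O(1)$. By concavity, $H(\eta*\nu;t)\geq H(\nu;t)-O(1)$. Finally, if $\mathsf W$ is the $L^1$ Wasserstein distance, a coupling gives
\begin{equation}\label{wass}
|H(\nu;M)-H(\nu';M)|\lesssim1+M2^M\,\mathsf W(\nu,\nu')\qquad(M\geq1).
\end{equation}

For $t>0$ let $W(a,t)$ be the set of words $u$ such that $|\Lambda_u(a)|\leq2^{-t}$ while no proper prefix of $u$ has this property. These words satisfy $|\Lambda_u(a)|\asymp2^{-t}$, and $|u|\asymp t$ for $t\geq1$. For $u\in W(a,t)$ put $\iota(u)=T_u(a)[t]$.

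\begin{lem}\label{limit}
Let $t_k\to\infty$, let $a_k$ be pasts, and let $u$ be a random element of $W(a_k,t_k)$ with mean length $\ell_k$. Let $\omega=a_ku111\cdots$, with $u$ starting at coordinate $0$. Along a subsequence, the measures $\ell_k^{-1}\E\sum_{j<|u|}\delta_{\sigma^j\omega}$ converge to an invariant measure $m$. Along any such subsequence,
\[
\frac{t_k}{\ell_k}\to\chi(m),\qquad\frac{\E\log p(u)}{\ell_k}\to\int\log p_{\omega_0}\,dm,
\]
\[
\limsup\frac{H(u)}{\ell_k}\leq h(m),\qquad\limsup\frac{H(u\mid\iota)}{\ell_k}\leq F(m).
\]
\end{lem}

\begin{proof}
Invariance follows from $\ell_k\to\infty$, and the two limits follow from continuity. Put $y_j=(2^{-t_k}\iota-T_j)/\Lambda_j$. This is a function of $\iota$ and $\omega_{[0,j)}$. By \eqref{xi},
\[
|y_j-\xi(\sigma^j\omega)|\lesssim2^{-t_k}/|\Lambda_j|\lesssim\theta^{|u|-j}.
\]
Hence the probability measures $\widetilde m_k=\ell_k^{-1}\E\sum_{j<|u|}\delta_{(\sigma^j\omega,\,y_j)}$ converge to the law of $(\omega,\xi)$ under $m$.

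Let $\mathcal Q$ be a finite partition of $\R$ into intervals whose endpoints are not atoms of $\xi m$, and let $L\geq1$. The chain rule and concavity give
\[
H(u\mid\iota)=\sum_j\mathbb P(|u|>j)\,H\big(\omega_j\mid\omega_{[0,j)},\iota,\{|u|>j\}\big)\leq\ell_k\,H_{\widetilde m_k}\big(\omega_0\mid\omega_{[-L,0)},\mathcal Q(y)\big).
\]
The last entropy converges to $H_m(\omega_0\mid\omega_{[-L,0)},\mathcal Q(\xi))$. This decreases to $F(m)$ as $L$ increases and $\mathcal Q$ is refined. Omitting $\iota$ and $\mathcal Q$ gives the bound for $H(u)$.
\end{proof}

For the rest of this section $m$ is ergodic, and we drop it from the notation. Let $\nu_a$ be the conditional law of $\xi$ given $\omega^-=a$, and put $d=(h-F)/\chi$.

\begin{lem}\label{dim}
We have $H(\nu_{\omega^-};t)/t\to d$ in $L^1(m)$. In particular $d\leq1$.
\end{lem}

\begin{proof}
Condition on $\omega^-=a$, and let $u$ be the prefix of $\omega_0\omega_1\cdots$ that lies in $W(a,t)$. For almost every $a$, the ergodic theorem and bounded convergence show that the limit measure in Lemma \ref{limit} is $m$. They also give $H(u)/\E|u|\to h$, because $H(u)$ is the expected Birkhoff sum, up to time $|u|$, of the entropy of the next letter given the past. Since
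\[
H(\nu_a;t)=H(\iota)+O(1)=H(u)-H(u\mid\iota)+O(1),
\]
we obtain $\liminf H(\nu_a;t)/t\geq d$.

Conversely, \eqref{xi} and the chain rule give $H(\omega_{[0,n)}\mid\omega^-,\xi)=nF$. So the mutual information between $\omega_{[0,n)}$ and $\xi$, given $\omega^-$, is $n(h-F)$. For $n=\lfloor t/\chi\rfloor$ we have
\[
H(\xi[t]\mid\omega^-,\omega_{[0,n)})\leq\E\log^+(2^t|\Lambda_n|)+O(1)=o(t).
\]
Thus $\E H(\nu_{\omega^-};t)\leq dt+o(t)$. As $0\leq H(\nu_a;t)\leq t+O(1)$, the two bounds give convergence in $L^1$.
\end{proof}

We use Hochman's inverse theorem in the following form, obtained by averaging its conclusion over components.

\begin{thm}[{\cite[Theorem 2.7]{Hoc}}]\label{hochman}
Given $\eps>0$ and $l\in\mathbb N$, there is $\delta>0$ such that the following holds for all large $M$. Let $\nu,\eta$ be probability measures on $[0,1]$ with $H(\eta*\nu;M)<H(\nu;M)+\delta M$. Then there are disjoint sets $I,J\subset\{1,\dots,M\}$ with $|I\cup J|>(1-\eps)M$ such that
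\begin{align*}
H(\nu;i+l)-H(\nu;i)&\geq(1-2\eps)l&&(i\in I),\\
H(\eta;i+l)-H(\eta;i)&\leq2\eps l&&(i\in J).
\end{align*}
\end{thm}

A fixed dyadic rescaling extends this to measures on any fixed bounded interval.

\begin{lem}\label{growth}
Suppose that $d<1$, and fix a bounded interval. For every $\eps>0$ there is $\delta>0$ such that, for all large $M$, the following holds for a set of pasts $a$ of measure at least $1-\eps$. Every probability measure $\eta$ on the interval with $H(\eta;M)\geq\eps M$ satisfies
\[
H(\eta*\nu_a;M)\geq H(\nu_a;M)+\delta M.
\]
\end{lem}

\begin{proof}
Let $\eps_1$ be small in terms of $\eps$ and $1-d$. Put $b_i=(H(\nu_a;i+l)-H(\nu_a;i))/l$. Conditioning on the prefix $u\in W(a,i)$ and using \eqref{xi} gives
\[
b_i\geq\E\big[H(\nu_{au};l)\mid\omega^-=a\big]/l-O(1/l).
\]
For $i\leq M$ we have $|u|\lesssim M$, and along each sequence a given length $|u|$ arises from boundedly many integers $i$. By stationarity,
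\[
\E\sum_{i=1}^M(d-b_i)^+\lesssim M\big(\E|H(\nu_{\omega^-};l)/l-d|+1/l\big).
\]
By Lemma \ref{dim} we may fix $l$ so that the left side is at most $\eps_1^2M$. For large $M$, with probability at least $1-2\eps_1$, we then have
\[
\sum_{i=1}^M(d-b_i)^+\leq\eps_1M\qquad\text{and}\qquad H(\nu_a;M)\leq(d+\eps_1)M.
\]
Take such an $a$, and take $\delta$ from Theorem \ref{hochman} for $\eps_1$ and $l$. Suppose that $H(\eta*\nu_a;M)<H(\nu_a;M)+\delta M$. Since $\sum_ib_i=H(\nu_a;M)+O(l)$, we get
\[
(1-d-2\eps_1)|I|\leq2\eps_1M+O(l).
\]
The same telescoping sum for $\eta$ gives $H(\eta;M)\leq|I|+3\eps_1M+O(l)$. This is less than $\eps M$ when $\eps_1$ is small and $M$ is large.
\end{proof}

Next we show that a typical past separates points sharing a common future. For $v\in\I^n$ put $z_v=S_v(X(\sigma^n\omega))$. We say that $m$ \emph{separates} if there are constants $C$ and $r$ such that, with probability tending to $1$ as $n\to\infty$, at most $r$ words $v\in\I^n$ satisfy
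\begin{equation}\label{close}
|\pi_{\omega^-}(z_v)-\xi(\omega)|\leq2^{-Cn}.
\end{equation}
Note that $\xi(\omega)=\pi_{\omega^-}(z_u)$, where $u=\omega_{[0,n)}$. Markov measures below may have any finite order.

\begin{lem}\label{sep}
(1) If the system is weakly irreducible, there is $\kappa>0$ such that every ergodic $m$ with $R(m)<\kappa$ separates. Every fully supported Markov measure also separates.

(2) If the system is transversal, every ergodic $m$ with $h(m)>0$ separates.
\end{lem}

\begin{proof}
Choose $B\geq2$ such that $|S_iz-S_iz'|\geq B^{-1}|z-z'|$ on $\overline U$. Distinct points $z_v$ are at distance $\gtrsim B^{-n}$, and all of them are determined by $\omega_{[0,\infty)}$. We will examine the last $\ell=An$ letters of the past, choosing first a large integer $A$ and then $C$. By the ergodic theorem, almost surely
\begin{equation}\label{smb}
m\big(\omega_{[-\ell,0)}\mid\omega_{[0,\infty)}\big)=2^{-\ell h+o(\ell)}=p(\omega_{[-\ell,0)})\,2^{\ell R(m)+o(\ell)}.
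\end{equation}

\emph{Part (1).} Put $\Delta_a(z,z')=|\pi_az-\pi_az'|/|z-z'|$. After enlarging $B$, \eqref{cocycle} gives
\begin{equation}\label{secant}
\Delta_{aw}(z,z')\geq B^{-|w|}\Delta_a(S_wz,S_wz').
\end{equation}
There are $z_*\in K$ and pasts $a,b$ such that $d\pi_a(z_*)$ and $d\pi_b(z_*)$ are linearly independent. So $\max\{\Delta_a,\Delta_b\}\gtrsim1$ on pairs of distinct points near $z_*$. By Lemma \ref{proj}(1), whichever of $a,b$ gives the maximum may be replaced by any past with the same long ending. Some $S_w$ maps $\overline U$ into this neighbourhood of $z_*$. Applying \eqref{secant}, we obtain $L\in\mathbb N$ and $\eps_1>0$ with the following property. For each pair $z\neq z'$ there is a word $f(z,z')\in\I^L$ such that $\Delta_c(z,z')\geq\eps_1$ for every past $c$ ending in $f(z,z')$.

Suppose that \eqref{close} holds for some $v\neq u$. For large $C$ this implies $\Delta_{\omega^-}(z_u,z_v)<\eps_1B^{-\ell}$. Read $\omega_{[-\ell,0)}$ from right to left in blocks of length $L$. By \eqref{secant}, each block must differ from $f(S_wz_u,S_wz_v)$, where $w$ is the word to its right. Define $\kappa$ by $2^{-\kappa L}=1-\min_ip_i^L$. Taking the union over $v$, we see that $\omega_{[-\ell,0)}$ lies in a set of words that depends only on $\omega_{[0,\infty)}$ and has total $p$-weight $O(N^n2^{-\kappa\ell})$.

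If $R(m)<\kappa$ and $A$ is large, \eqref{smb} shows that this event has probability tending to zero. For a fully supported Markov measure, the conditional probability of any letter given all later letters is bounded below. The same block argument then applies directly to $m$.

\emph{Part (2).} By compactness and Lemma \ref{proj}(4) there is $r$ such that the $r$-jets of the leaves in Definition \ref{trans} differ by a fixed positive amount. We claim that there are $\rho_0,\eps_0>0$ with the following property. Let $z_0\in K$, and let $z_0,\dots,z_r$ lie within $\rho_0$ of $z_0$ and at mutual distances at least $\delta$. If $a_{-1}\neq b_{-1}$, then
\begin{equation}\label{rpoints}
\max_i\max\{|\pi_az_i-\pi_az_0|,\,|\pi_bz_i-\pi_bz_0|\}\geq\eps_0\delta^r.
\end{equation}
Suppose this fails, and let $x=\varphi_a(y)$ and $x=\varphi_b(y)$ be the leaves through $z_0$. Every $z_i=(x_i,y_i)$ is within $O(\eps_0\delta^r)$ of both. The leaves have slope at most $1$, so the $y_i$ are at least $\delta/2$ apart, and $|(\varphi_a-\varphi_b)(y_i)|\lesssim\eps_0\delta^r$. The divided differences of $\varphi_a-\varphi_b$ of orders up to $r$ are therefore $O(\eps_0)$. By the mean value theorem its $r$-jet at $y_0$ is $O(\eps_0+\rho_0)$. This is impossible when $\eps_0$ and $\rho_0$ are small, which proves the claim.

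Choose $j_0$ so that $\operatorname{diam}S_w(U)<\rho_0$ whenever $|w|\geq j_0$. Fix $\omega_{[0,\infty)}$ and $r$ distinct words $v\neq u$. Suppose that two pasts satisfy \eqref{close} for all of these words, and that their longest common ending $w$ has $j_0\leq|w|<\ell$. Apply \eqref{rpoints} to the images under $S_w$ of $z_u$ and the $z_v$, and to the two pasts with $w$ removed. By \eqref{cocycle} this gives $2^{-Cn}\gtrsim B^{-r(n+\ell)}$, which is false for large $C$.

So such pasts have at most $N^{j_0}$ different endings of length $\ell$. Taking the union over the choices of $r$ words leaves at most $N^{rn+j_0}$ endings. By \eqref{smb} their probability tends to zero, provided that $Ah>r\log N$.
\end{proof}

\begin{prop}\label{ergodic}
If an ergodic measure separates, then $F=h-\min\{h,\chi\}$.
\end{prop}

\begin{proof}
Since $F\geq0$ and $d\leq1$, it suffices to rule out $F>0$ with $d<1$. Assume that both hold. Let $C$ be a large integer, exceeding the constant in \eqref{close}. We will choose a small $\eps$, then a large $M$, then a large $L$ with $\theta^L\leq2^{-M}$, and finally let $n\to\infty$. Constants in $O(\cdot)$ may depend on $C$, but not on these four parameters. Put $u=\omega_{[0,n)}$.

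\emph{Step 1: removing the dependence of the contraction on $u$.}
Let $\rho$ record the sign of $\Lambda_{n+L}$ and the integer $\lfloor\theta^{-L}\log|\Lambda_{n+L}|\rfloor$. Then $H(\rho)=o(n)$. For $j\geq n+L$, approximate $\Lambda_j$ as follows. Use the value of $\Lambda_{n+L}$ recorded by $\rho$, and in the remaining factors in \eqref{xi} replace all coordinates before $n$ by the letter $1$. This produces a function $\overline\Lambda_j$ of $\rho$ and $\omega_{[n,j)}$ with
\[
\overline\Lambda_j/\Lambda_j=1+O(\theta^L).
\]
Unless their conditioning is displayed in full, entropies of random variables below are conditional on the value of $(\omega^-,\rho)$. The symbol $\E$ includes averaging over this value.

Let $k_0$ be the least integer with $2^{-k_0}<|\overline\Lambda_{n+L}|$, so that $\E|k_0-\chi n|=o(n)$. All sums over $k$ run over $k_0\leq k<Cn$. Let $j(k)$ be the first $j\geq n+L$ with $|\overline\Lambda_j|\leq2^{-k}$. Then $|\Lambda_{j(k)}|\asymp2^{-k}$ and $j(k)\lesssim n$, and each $j$ equals $j(k)$ for boundedly many $k$. Therefore
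\begin{equation}\label{sample}
\E\sum_k\phi(\sigma^{j(k)}\omega)\lesssim n\,\E\phi\qquad\text{for every }\phi\geq0.
\end{equation}
Let $\mathcal A_k$ be generated by $\omega^-$, $\rho$, $\omega_{[n,j(k))}$ and $T_{j(k)}[k]$. Put
\[
Y_k=\big(T_{j(k)}-2^{-k}T_{j(k)}[k]\big)/\overline\Lambda_{j(k)},
\]
and let $\eta_k$ be the conditional law of $Y_k$ given $\mathcal A_k$. These measures lie on a fixed bounded interval. By \eqref{xi},
\begin{equation}\label{local}
\big(\xi-2^{-k}T_{j(k)}[k]\big)/\overline\Lambda_{j(k)}=Y_k+\xi\circ\sigma^{j(k)}+O(2^{-M}).
\end{equation}

\emph{Step 2: the measures $\eta_k$ carry the fibre entropy.}
Let $V=\omega_{[n,C'n)}$. Here $C'$ is a constant so large that $V$ determines every $z_v$ to within $2^{-Cn}$, and that $j(k)+L<C'n$. We have
\[
H_m(u\mid\omega^-,V)\geq C'nh-H_m(V)=nh-o(n).
\]
Since $m$ separates, $(\omega^-,V,\xi[Cn])$ determines a list of words that contains $u$ and, with probability tending to one, has at most $r$ members. Hence $H_m(u\mid\omega^-,V,\xi[Cn])=o(n)$, and so
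\[
\E H(\xi[Cn]\mid V)\geq nh-o(n).
\]
Lemma \ref{dim} gives $\E H(\xi[k_0])=d\chi n+o(n)=(h-F)n+o(n)$. Telescoping, we obtain
\[
\E\sum_kH(\xi[k+M]\mid\xi[k],V)\geq MFn-o(n).
\]
Given $\rho$, the word $V$ determines $j(k)$ and $\overline\Lambda_{j(k)}$, and it determines $\xi\circ\sigma^{j(k)}$ up to $O(2^{-M})$. Also $\xi[k]$ determines $T_{j(k)}[k]$ up to boundedly many choices. By \eqref{local}, each summand is at most $H(Y_k[M]\mid\mathcal A_k)+O(1)$. Thus
\[
\E\sum_kH(\eta_k;M)\geq MFn-O(n).
\]
Now $H(\eta_k;M)\leq M+O(1)$. For small $\eps$ and large $M$, the expected number of $k$ with $H(\eta_k;M)\geq\eps M$ is therefore at least $Fn/2$.

Write $\nu^k=\nu_{(\sigma^{j(k)}\omega)^-}$. By \eqref{sample}, the expected number of $k$ for which this past is exceptional in Lemma \ref{growth} is $O(\eps n)$. Fix $\eps$ so that this is at most $Fn/4$, and let $\delta$ be given by that lemma. Using \eqref{sample} again,
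\begin{equation}\label{gain}
\E\sum_kH(\eta_k*\nu^k;M)\geq dM(C-\chi)n+\tfrac14\delta FMn-O\big(n+e_MMn\big),
\end{equation}
where $e_M=\E|H(\nu_{\omega^-};M)/M-d|$, which tends to zero by Lemma \ref{dim}.

\emph{Step 3: comparison with the entropy of $\xi$.}
Let $\nu^L_a$ be the conditional law of $\xi$ given only the last $L$ letters of the past $a$. By martingale convergence,
\[
w_L:=\E\,\mathsf W(\nu_{\omega^-},\nu^L_{\omega^-})\to0\qquad(L\to\infty).
\]
Put $\overline\nu^k=\nu^L_{(\sigma^{j(k)}\omega)^-}$. This is $\mathcal A_k$-measurable, because $j(k)\geq n+L$.

The time $j(k)$ is a stopping time. The coordinates before it determine $Y_k$ and the variables generating $\mathcal A_k$, and given these coordinates $\xi\circ\sigma^{j(k)}$ has law $\nu^k$. So the law of $Y_k+\xi\circ\sigma^{j(k)}$ given $\mathcal A_k$ is within distance $\E[\mathsf W(\nu^k,\overline\nu^k)\mid\mathcal A_k]$ of $\eta_k*\overline\nu^k$. In turn, $\eta_k*\overline\nu^k$ is within distance $\mathsf W(\nu^k,\overline\nu^k)$ of $\eta_k*\nu^k$.

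The variable $\xi[k]$ takes boundedly many values on each atom of $\mathcal A_k$. Hence \eqref{local}, \eqref{wass} and \eqref{sample} give
\begin{align*}
\E\sum_kH(\xi[k+M]\mid\xi[k])&\geq\E\sum_kH(\xi[k+M]\mid\mathcal A_k)-O(n)\\
&\geq\E\sum_kH(\eta_k*\nu^k;M)-O\big(n+M2^Mw_Ln\big).
\end{align*}
By telescoping and Lemma \ref{dim}, the left side is $dM(C-\chi)n+o(n)$. Comparing with \eqref{gain} and dividing by $Mn$ yields
\[
\delta F\lesssim1/M+e_M+2^Mw_L.
\]
This is false if we take $M$ large and then $L$ large.
\end{proof}

\section{Calculating the $L^q$-spectrum}

We will repeatedly use that $(\sum_{i=1}^kx_i)^q\asymp_{k,q}\sum_{i=1}^kx_i^q$ for positive $x_i$. In particular, two partitions give comparable moment sums if each atom of either one meets boundedly many atoms of the other.

\begin{prop}\label{projspec}
Under the hypotheses of part (1) or (2) of Theorem \ref{main}, and for the corresponding range of $q$, we have $t^{-1}\log\D^q_{2^{-t}}(\pi_a\mu)\to\beta(q)$ as $t\to\infty$, uniformly in $a$.
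\end{prop}

\begin{proof}
By \eqref{cocycle}, $\pi_a\mu$ is a sum over $u\in W(a,t)$ of measures of mass $p(u)$, each supported within $O(2^{-t})$ of $T_u(a)$. So $\D^q_{2^{-t}}(\pi_a\mu)$ is comparable to
\[
Z(a,t)=\sum_{j\in\iota(W(a,t))}\Big(\sum_{\iota(u)=j}p(u)\Big)^q.
\]
Apply the Gibbs variational formula first within each fibre of $\iota$, and then to the outer sum. This gives
\begin{align}
\log Z(a,t)&=\max\big\{(1-q)H(\iota)+q\big(H(u)+\E\log p(u)\big)\big\}\label{var1}\\
&=\max\big\{H(u)+(q-1)H(u\mid\iota)+q\,\E\log p(u)\big\},\label{var2}
\end{align}
where the maximum is over all laws of $u$ on $W(a,t)$. Note also that
\begin{equation}\label{trivial}
H(\iota)\leq\min\{H(u),\,t+O(1)\}.
\end{equation}
Let $a_k$ be any pasts and let $t_k\to\infty$. It suffices to show that $t_k^{-1}\log Z(a_k,t_k)\to\beta(q)$.

\emph{Lower bound.} Let $m$ be a fully supported Markov measure, and give each $u\in W(a_k,t_k)$ the $m$-measure of its cylinder as its probability. By the ergodic theorem, the limit measure in Lemma \ref{limit} is $m$ and $H(u)/\ell_k\to h$. Lemma \ref{sep} and Proposition \ref{ergodic} give $F=h-\min\{h,\chi\}$. Hence
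\[
\liminf H(\iota)/\ell_k\geq h-F=\min\{h,\chi\},
\]
and \eqref{trivial} gives the opposite bound. By \eqref{var1}, $\liminf t_k^{-1}\log Z(a_k,t_k)$ is at least the ratio in \eqref{beta}. Every invariant measure is a weak limit of fully supported Markov measures whose entropies also converge to its entropy. So the lower limit is at least $\beta(q)$.

\emph{Upper bound.} Pass to a subsequence realising the upper limit, choose maximising laws, and let $m$ be a limit measure from Lemma \ref{limit}. If $q\leq1$, then \eqref{var1} and \eqref{trivial} bound the upper limit by the ratio in \eqref{beta}.

If $q>1$, then \eqref{var2} bounds it by $((q-1)(F-h)-qR)/\chi$. It remains to prove that
\begin{equation}\label{goal}
(q-1)\big(F(m)-h(m)\big)-qR(m)\leq\beta(q)\chi(m).
\end{equation}
By the ergodic decomposition we may assume that $m$ is ergodic. If $F=h-\min\{h,\chi\}$, then \eqref{goal} follows from the definition of $\beta$. In the transversal case this covers every $m$, by Lemma \ref{sep} and Proposition \ref{ergodic} when $h>0$, and trivially when $h=0$.

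In the weakly irreducible case it covers every $m$ with $R(m)<\kappa$. For the other measures, $F\leq h$ shows that the left side of \eqref{goal} is at most $-q\kappa$. Choose $q_0>1$ with $(q_0-1)\sup_m\chi(m)\leq\kappa$. For $1<q\leq q_0$ we then have $-q\kappa\leq(1-q)\chi(m)$. Taking the product measure in \eqref{beta} shows that $1-q\leq\beta(q)$, and \eqref{goal} follows.
\end{proof}

The next lemma passes from the projections to the plane. It is the counterpart of the comparison of moment sums in \cite{Fra,FFL}.

\begin{lem}\label{moments}
Let $W_\delta$ be the set of words $u$ such that $\alpha_2(u)\leq\delta$ while no proper prefix of $u$ has this property. For every past $a$ and all small $\delta$,
\[
\D^q_\delta(\mu)\asymp\sum_{u\in W_\delta}p(u)^q\,\D^q_{\delta/\alpha_1(u)}(\pi_{au}\mu).
\]
\end{lem}

\begin{proof}
Let $u\in W_\delta$, so that $\alpha_2(u)\asymp\delta$. Take a shortest segment from a point of $S_u(K)$ to the boundary of $S_u(U)$. Its preimage joins $K$ to $\partial U$, and the derivative of $S_u^{-1}$ has norm $O(1/\delta)$. So the segment has length $\gtrsim\delta$. The sets $S_u(U)$ are disjoint, so the sets $S_u(K)$ are at mutual distances $\gtrsim\delta$. Hence
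\[
\D^q_\delta(\mu)\asymp\sum_{u\in W_\delta}p(u)^q\D^q_\delta(S_u\mu).
\]
By \eqref{cocycle}, it remains to show that $\D^q_\delta(S_u\mu)\asymp\D^q_\delta(\pi_aS_u\mu)$. Since $\pi_a$ is Lipschitz, the image of a $\delta$-square meets boundedly many $\delta$-intervals. We must check that the part of $S_u(K)$ lying over a $\delta$-interval meets boundedly many $\delta$-squares.

Cover $K$ by a fixed finite family of squares $z+[-r,r]^2$, where $r$ is so small that $z+[-3r,3r]\times[-r,r]\subset U$. Each point of such a square is joined to the segment $J=z+[-3r,3r]\times\{0\}$ by an arc of bounded length in a leaf of $au$.

The derivative of $S_u$ sends horizontal unit vectors to vectors in $\cC$ of length $\asymp\alpha_1(u)$. It sends $\ker d\pi_{au}$ to $\ker d\pi_a$, and these kernels make a definite angle with $\cC$. Comparing determinants shows that it contracts $\ker d\pi_{au}$ by a factor $\asymp\alpha_2(u)$. So the image of the square lies within $O(\delta)$ of the curve $S_u(J)$. This curve is tangent to $\cC$, so along it $\pi_a$ is monotone with derivative of modulus $\asymp1$. Therefore points of the image whose $\pi_a$-values differ by $O(\delta)$ are at distance $O(\delta)$.
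\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, parts (1) and (2)]
The assertion about $\pi_a\mu$ is Proposition \ref{projspec}. For $u\in W_\delta$ we have $\delta\lesssim\delta/\alpha_1(u)\lesssim1$. So the uniformity in that proposition gives
\[
\D^q_{\delta/\alpha_1(u)}(\pi_{au}\mu)=\delta^{o(1)}\big(\alpha_1(u)/\delta\big)^{\beta(q)},
\]
uniformly in $u\in W_\delta$. By Lemma \ref{moments}, the estimate $\alpha_2(u)\asymp\delta$, and \eqref{gibbs},
\[
\D_\delta^q(\mu)=\delta^{-\gamma(q)+o(1)}\sum_{u\in W_\delta}\psi^{\gamma(q),q}(u)=\delta^{-\gamma(q)+o(1)}.\qedhere
\]
\end{proof}

\section{Transversality is open and dense}

\begin{proof}[Proof of Theorem \ref{main}, part (3)]
The leaves solve $\varphi'(y)=-s_a(\varphi(y),y)$. In a transversal system, the $r$-jets of the relevant leaves differ by a fixed amount, for some $r$. This persists under perturbation, by Lemma \ref{proj}(4) and the continuity of the attractor. So transversality is open.

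For density, we add a rapid oscillation whose amplitude encodes the letter. Fix a $C^\infty$ dominated system and a large integer $k$. For large $\lambda$ put
\[
\widehat S_i=S_i\circ H_i,\qquad H_i(x,y)=(x+h_i(y),y),\qquad h_i(y)=i\lambda^{-k-1/2}\cos(\lambda y),
\]
for $i=1,\dots,N$. As $\lambda\to\infty$ we have $\widehat S_i\to S_i$ in $C^k$, so the new system is dominated. It suffices to show that it is transversal when $k$, and then $\lambda$, are large.

By \eqref{recur}, its slope functions satisfy
\begin{equation}\label{pert}
\widehat s_{ai}(z)=\Gamma_i\big(H_iz,\widehat s_a(\widehat S_iz)\big)+h_i'(y).
\end{equation}
Let $M_j$ be the supremum, over $a$ and $z$, of the multilinear norm of $D^j\widehat s_a(z)$. Lemma \ref{proj}(4) shows that every $M_j$ is finite, and that $M_j=O(1)$ as $\lambda\to\infty$ for $j<k$. There are constants $A$ and $\vartheta<1$, independent of $k$, such that $|\partial_s\Gamma_i|\leq A$ and $\|D\widehat S_i\|\leq\vartheta$ for large $\lambda$. Take $k\geq2$ with $A\vartheta^k\leq1/(10N)$.

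Differentiating \eqref{pert} $j$ times, first for $j=k$ and then for $j=k+1$, gives
\begin{equation}\label{top}
\big\|D^j\widehat s_{ai}-h_i^{(j+1)}dy^{\otimes j}\big\|\leq\frac{M_j}{10N}+o(\lambda^{j-k+1/2}).
\end{equation}
To see this, note that the term containing $D^j\widehat s_a$ is at most $A\vartheta^jM_j$. For $j=k$ all the other terms are bounded, and it follows that $M_k=O(\lambda^{1/2})$. For $j=k+1$, each of the other terms has at most one unbounded factor. That factor is $D^k\widehat s_a$ or $D^{k+1}H_i$, and is $O(\lambda^{1/2})$.

Since $|h_i^{(j+1)}|\leq N\lambda^{j-k+1/2}$, taking suprema in \eqref{top} bounds $M_j$. It shows that the right side of \eqref{top} is at most $\lambda^{j-k+1/2}/9$ for large $\lambda$.

Let $x=\varphi(y)$ be a leaf of $ai$. Differentiating its equation $j$ times gives
\[
\varphi^{(j+1)}=-D^j\widehat s_{ai}\big[(\varphi',1)^{\otimes j}\big]+o(\lambda^{j-k+1/2})\qquad(j=k,\,k+1),
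\]
the lower terms being estimated in the same way. The vector $(\varphi',1)$ has norm $1$. By \eqref{top}, the Euclidean length of
\[
\big(\lambda^{-1/2}\varphi^{(k+1)}(y),\ \lambda^{-3/2}\varphi^{(k+2)}(y)\big)
\]
differs from $i$ by at most $\sqrt2/9+o(1)<1/2$. So the $(k+2)$-jet of a leaf, at any point, determines the last letter of its past. The perturbed system is therefore transversal.
\end{proof}

\end{document}
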